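\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quantization of the Spectral-Flow Force:\\
a Cycloid Law for Vortices and Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the nondissipative force exerted by a homogeneous bath of
fermions on a moving vortex or skyrmion is quantized, up to an error
controlled by the friction. For a circular Fermi surface at zero temperature,
the friction coefficient plotted against the transverse one lies on or above
a cycloid whose cusps are the quantized values. This bound holds for any core
structure and cannot be improved. A linear bound holds for general Fermi
surfaces and temperatures. The hydrodynamic and collisionless values of the
spectral-flow force are two neighbouring cusps. In a ferromagnet the integer
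that labels the cusp need not be the skyrmion number, so the absence of
collisions does not by itself restore the nominal angular momentum.
\end{abstract}

Consider a rigid defect moving through a homogeneous heat bath of fermions.
This problem contains both the singular vortex in a superconductor or Fermi
superfluid and the skyrmion in an itinerant ferromagnet. We set $\hbar=1$ and
work in the plane transverse to the defect. To first order in the velocity
${\bf u}={\bf v}_L-{\bf v}_n$ of the defect relative to the bath, the bath
exerts the force
\begin{equation}
{\bf F}=-\hat D\,{\bf u}-D'\,\hat{\bf z}\times{\bf u},
\qquad D\equiv\tfrac12\Tr\hat D ,
\tag{1}
\end{equation}
where $\hat D$ is the symmetric friction tensor. For a vortex, the $D'$ term
is the spectral-flow force, which adds to the Magnus and Iordanskii forces.
According to Volovik \cite{Volovik}, $D'=\kappa C_0$ in the hydrodynamic
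regime $\omega_0\tau\ll1$ and $D'=0$ in the collisionless regime
$\omega_0\tau\gg1$. Here $\kappa=\pi$ is the circulation, $C_0$ is the number
of states per unit volume inside the Fermi surface, $\omega_0$ is the level
spacing in the core and $\tau$ is the relaxation time. For a magnetic texture
covering the area $s$ of the unit sphere he found $-D'=sL_{\rm dyn}$. He
suggested that the dynamical angular momentum density $L_{\rm dyn}$ takes its
nominal value in the collisionless regime.

Between these limits the force is known for particular models. For an
axisymmetric vortex one has the Kopnin--Kravtsov formula \cite{KK,KVP,Stone}
\begin{equation}
D+iD'=\kappa C_0\,\frac{\omega_0\tau+i}{1+\omega_0^2\tau^2}.
\tag{2}
\end{equation}
Anisotropic cores give different curves \cite{KVd,Makhlin,Kopnin98}. For
skyrmions, solutions of the scattering problem show oscillations and
resonances which depend on the texture \cite{Denisov,Mandal}.

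We prove a law obeyed by all such curves. Let the Fermi surface be a circle,
put $\rho_F=p_F^2/4\pi$, and let $T=0$. Then
\begin{equation}
\frac{D}{\rho_F}\ \ge\ c\!\left(\frac{D'}{\rho_F}\right),
\qquad\text{where}\quad c(\theta-\sin\theta)=1-\cos\theta .
\tag{3}
\end{equation}
The graph of $c$ is the cycloid, with cusps at the multiples of $2\pi$.
Moreover the defect has an integer index $n$ such that
\begin{equation}
|D'-2\pi n\rho_F|\le\frac{\pi}{2}\,D ,
\tag{4}
\end{equation}
and $n$ cannot change as long as $D<2\rho_F$. We assume only that the
quasiparticles move independently in the mean field of the defect, that the
bath is homogeneous, and that the total scattering rate is finite. To our
knowledge (3), (4) and their extensions below are new.

\medskip
{\it Force from the heat bath}. We compute the force as the momentum
transferred in scattering, which is the standard method
\cite{Cleary,TangThouless,Sonin}. In the frame of the defect the Hamiltonian
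is $H-{\bf u}\cdot{\bf P}$ and does not depend on time. At energy $E$ in this
frame, label the incoming states of the bath by a channel index $a$, and let
${\bf p}_a$ be their momentum. Sums over $a$ include integration along the
Fermi surface. These states are occupied with probability
$f(E+{\bf u}\cdot{\bf p}_a)$, where $f$ is the Fermi function. Write the
scattering matrix as $S=1+K$. A finite scattering rate means
$\|K\|_2^2\equiv\Tr K^\dagger K<\infty$. The force is
\begin{equation}
{\bf F}=\int\frac{dE}{2\pi}\sum_{a,b}|K_{ba}|^2\,({\bf p}_a-{\bf p}_b)\,
f(E+{\bf u}\cdot{\bf p}_a).
\tag{5}
\end{equation}
Unitarity gives $K^\dagger K=KK^\dagger$. Hence, for any bounded function $h$,
\begin{equation}
\sum_{a,b}|K_{ba}|^2(h_a-h_b)=0 .
\tag{6}
\end{equation}
Expand $f$ in (5). The term with $f(E)$ vanishes by (6) for every ${\bf u}$,
so the linear response needs $K$ only at ${\bf u}=0$. Compare the next term
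with (1), and use (6) with $h=p^2$. This gives
\begin{equation}
D=\frac1{8\pi}\sum_{a,b}|K_{ba}|^2|{\bf p}_a-{\bf p}_b|^2,\qquad
D'=-\frac1{4\pi}\sum_{a,b}|K_{ba}|^2\,{\bf p}_a\times{\bf p}_b ,
\tag{7}
\end{equation}
where the cross denotes the $z$ component of the vector product. At $T=0$
these expressions are taken at the Fermi level. At $T>0$ they are averaged
over $E$ with the weight $-f'(E)$.

For a circular Fermi surface $p_x+ip_y=p_FU$, where $U=e^{i\phi}$ is a unitary
operator in the space of channels. Then (7) becomes
\begin{equation}
D+iD'=\rho_F Z,\qquad
Z=\sum_{a,b}|K_{ba}|^2(1-U_b\bar U_a)
 =\Tr\,(K^\dagger K-K^\dagger UKU^\dagger).
\tag{8}
\end{equation}
Note that $\Re Z=\frac12\|[U,K]\|_2^2$.

\medskip
{\it Cycloid law}. Let $U$ and $S=1+K$ be any unitary operators with
$\|K\|_2<\infty$. Let $e^{i\theta_k}$, $-\pi<\theta_k\le\pi$, be the
eigenvalues of $W=S^\dagger USU^\dagger$. We claim that there is an integer
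$n$ such that
\begin{equation}
Z=2\pi i\,n+\sum_k\big[(1-\cos\theta_k)+i(\theta_k-\sin\theta_k)\big].
\tag{9}
\end{equation}
The sum converges absolutely, because $\|W-1\|_2\le2\|K\|_2$.

The proof uses the regularized determinant (see \cite{Simon}, Chapter 9). For
an operator $A$ with $\|A\|_2<\infty$ and eigenvalues $a_k$, it is
$\det_2(1+A)=\prod_k(1+a_k)e^{-a_k}$. For two such operators it obeys
\begin{equation}
{\det}_2[(1+A)(1+B)]={\det}_2(1+A)\,{\det}_2(1+B)\,e^{-\Tr AB}.
\tag{10}
\end{equation}
Apply (10) to the products $S^\dagger S=1$ and $S^\dagger(USU^\dagger)=W$.
Since $USU^\dagger$ has the same eigenvalues as $S$,
\[
1={\det}_2S^\dagger\,{\det}_2S\;e^{-\Tr K^\dagger K},\qquad
{\det}_2W={\det}_2S^\dagger\,{\det}_2S\;e^{-\Tr K^\dagger UKU^\dagger}.
\]
The ratio of these equations is $\det_2W=e^Z$. By definition,
$\det_2W=\exp\sum_k(i\theta_k+1-e^{i\theta_k})$. The two exponents can differ
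only by a multiple of $2\pi i$, which proves (9).

The function $c(y)$ is even and $2\pi$-periodic, with slope $\cot(\theta/2)$.
It is therefore increasing and concave on $[0,\pi]$, with $c(0)=0$ and
$c(\pi)=2$. Let $\tilde c$ equal $c$ on $[0,\pi]$ and equal $2$ for $y>\pi$.
This function is nondecreasing and concave and vanishes at the origin, so it
is subadditive. Put $y_k=\theta_k-\sin\theta_k$, so that $|y_k|\le\pi$. By
(9), the distance from $\Im Z$ to the nearest multiple of $2\pi$ is at most
$\sum|y_k|$. Thus
\[
c(\Im Z)\le\tilde c\Big(\sum_k|y_k|\Big)\le\sum_kc(y_k)=\Re Z ,
\]
which is (3). Concavity also gives $|y_k|\le\frac\pi2c(y_k)$, and summation
over $k$ gives (4). If $\Re Z<2$, then (4) shows that $|\Im Z-2\pi n|<\pi$.
Since $Z$ is continuous in the norm $\|K\|_2$, the index $n$ is constant under
any deformation during which $\Re Z<2$.

Near a cusp $c(y)\simeq\frac12(6|y|)^{2/3}$. At small friction the deviation
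of $D'$ from $2\pi n\rho_F$ is thus at most
$\frac{\sqrt2}{3}D^{3/2}\rho_F^{-1/2}$, to leading order.

If $K$ is of trace class, then $Z=\Tr(1-W)$ and $n=-\sum\theta_k/2\pi$. Up to
sign this is the Bott index of Exel and Loring \cite{ExelLoring}, taken here
for the pair $S$, $U$. That index is used to describe the Hall conductance of
insulators \cite{HastingsLoring,Toniolo}. A connection between quantized
transport and minimal dissipation is also known for quantum pumps
\cite{Avron}.

Unitarity allows no stronger bound than (3). For an axisymmetric defect with
phase shifts $\delta_l$, the operator $U$ raises $l$ by one, and (8) reduces
to the known partial-wave formula \cite{Cleary,Sonin}
\begin{equation}
Z=\sum_l(1-e^{i\theta_l}),\qquad \theta_l=2(\delta_{l-1}-\delta_l)
\pmod{2\pi}.
\tag{11}
\end{equation}
Any finite list of angles whose sum is a multiple of $2\pi$ can occur here.
Take one angle $\theta$ and $M$ angles equal to $-(\theta+2\pi n)/M$. As
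$M\to\infty$,
\[
Z\to1-\cos\theta+i(2\pi n+\theta-\sin\theta),
\]
which is an arbitrary point of the cycloid. Each further pair of angles
$\pm\beta$ adds the real number $2(1-\cos\beta)$. The possible values of $Z$
are therefore dense in the region (3). We show below that vortex cores also
approach the cycloid.

\medskip
{\it General Fermi surface}. Let the momenta ${\bf p}_a$ lie on finitely many
disjoint smooth simple closed curves, enclosing the areas $A_j=4\pi^2\rho_j$.
Then there are integers $n_j$ such that
\begin{equation}
\Big|D'-2\pi\sum_jn_j\rho_j\Big|\le B\,D ,
\tag{12}
\end{equation}
where the constant $B$ depends on the curves but not on the defect.

To prove this, define an angle on the $j$-th curve by
$d\chi_j=(\pi/A_j)\,{\bf p}\times d{\bf p}$. It changes by $2\pi$ around the
curve. Put $U_j=e^{i\chi_j}$ on this curve and $U_j=1$ on the others. These
functions are smooth, so
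$|U_j({\bf p})-U_j({\bf p}')|\le\Lambda_j|{\bf p}-{\bf p}'|$ with some
constants $\Lambda_j$. Consider
\[
g({\bf p},{\bf p}')={\bf p}\times{\bf p}'
-\sum_j\frac{A_j}{\pi}\Im\big[\bar U_j({\bf p})U_j({\bf p}')\big].
\]
This function is smooth and vanishes at ${\bf p}'={\bf p}$. By the choice of
$\chi_j$, its first derivative along the curve vanishes there too. Compactness
then gives $|g|\le B_1|{\bf p}-{\bf p}'|^2$ with some constant $B_1$. Let
$Z_j$ be the trace (8) with $U$ replaced by $U_j$. From (7),
\[
D'=\sum_j\rho_j\Im Z_j-\frac1{4\pi}\sum_{a,b}|K_{ba}|^2g({\bf p}_a,{\bf p}_b),
\qquad \Re Z_j\le4\pi\Lambda_j^2D .
\]
The term containing $g$ is at most $2B_1D$ in modulus. Applying
$|\Im Z_j-2\pi n_j|\le\frac\pi2\Re Z_j$ to each $j$ gives (12), with
$B=2B_1+2\pi^2\sum_j\rho_j\Lambda_j^2$. As before, $n_j$ is stable while
$\Re Z_j<2$.

The bounds (4) and (12) are linear. They therefore survive the thermal average
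and, for a line defect, the integration over $p_z$. One replaces $n_j\rho_j$
by its average and $B$ by its supremum. For a single circle $B=\pi/2$ at every
radius.

\medskip
{\it Singular vortices}. For $p_F\xi\gg1$ and $T,\,1/\tau\ll\Delta$, where
$\xi$ is the coherence length and $\Delta$ the gap, we use the usual
description of the core \cite{Stone,KVrot}. The states of the anomalous branch
are functions of the angle $\phi$. Their momentum is $p_Fe^{i\phi}$ and their
angular momentum is $\hat L=-i\partial_\phi$. The force (1) is due to the
momentum which they exchange with the bath. For singlet pairing one Nambu
spinor accounts for both spins, and $\kappa C_0=2\pi\rho_F$.

We model relaxation by a reservoir, as in \cite{Buttiker}. The state $\phi$
decays at the rate $\gamma(\phi)=1/\tau(\phi)$ into a wide band of bath
fermions with the same momentum. This is the quantum form of the
relaxation-time approximation, and it keeps the discreteness of the levels.
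For a core Hamiltonian $H$, the bath fermions undergo resonant scattering with
\begin{equation}
K=-i\gamma^{1/2}\,(E-H+i\gamma/2)^{-1}\,\gamma^{1/2}.
\tag{13}
\end{equation}
Equivalently $K=-i(X+i/2)^{-1}$, where $X=\tau^{1/2}(E-H)\tau^{1/2}$ is
self-adjoint. Thus $S=1+K$ is unitary, and (3) and (4) hold for every $H$ with
$\|K\|_2<\infty$.

For a linear branch with arbitrary anisotropy, the cycloid law holds at
nonzero temperature as well. Such a branch is described by \cite{KVrot}
\[
H=-\omega_0^{1/2}(\phi)\,[\hat L-L_0(\phi)]\,\omega_0^{1/2}(\phi),
\qquad\omega_0(\phi)>0 .
\]
Introduce the coordinate $t$ by $dt=d\phi/\omega_0\tau$, call its period
$t_0$, and put $\lambda=2\pi/t_0$. The unitary change
$\psi\to(\omega_0\tau)^{1/2}\psi$ turns $X$ into
$-i\partial_t+\tau(E-\omega_0L_0)$. Its eigenfunctions are $e^{ik\lambda t}$
times a common phase factor, and its eigenvalues are
\[
x_k=\lambda\Big(k+\frac{\Phi}{2\pi}\Big),\qquad
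\Phi=\oint d\phi\,\Big(\frac E{\omega_0}-L_0\Big).
\]
Expand $e^{i\phi(t)}=\sum_qU_qe^{iq\lambda t}$. The $q$-th term shifts $k$ by
$q$, and $\sum|U_q|^2=1$. With $K_k=-i/(x_k+i/2)$, partial fractions give
\[
\sum_k\bar K_{k+q}K_k=\frac1{1+iq\lambda}\sum_k\frac1{x_k^2+1/4}
=\frac{2\pi N(E)}{\lambda(1+iq\lambda)},
\]
where $N(E)=\sinh(\pi/\lambda)/[\cosh(\pi/\lambda)-\cos\Phi]$. Substitution in
(8) gives
\begin{equation}
Z(E)=N(E)\,Z_{\rm kin},\qquad
Z_{\rm kin}=2\pi\sum_q|U_q|^2\frac{iq}{1+iq\lambda}.
\tag{14}
\end{equation}
The energy enters only through the real continuous factor $N(E)$. Its thermal
average equals $N(E_*)$ for some $E_*$, so the thermal average of $Z$ equals
$Z(E_*)$. Hence (3) holds in this model at every temperature.

When $T$ is large compared with the level spacing, $N$ averages to $1$, and
$Z_{\rm kin}$ is the result of kinetic theory. So that result also obeys (3),
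for all functions $\omega_0(\phi)$ and $\tau(\phi)$. For constant
$\omega_0\tau$ only $q=1$ contributes, and we recover (2).

Anisotropic cores approach the cycloid. To see this, write (14) as
\begin{equation}
Z_{\rm kin}=\int_0^\infty dr\,e^{-r}\int_0^{t_0}dt\,
\Big[1-e^{-i[\phi(t)-\phi(t-r)]}\Big].
\tag{15}
\end{equation}
Let $\omega_0\tau=1/\epsilon$ in a sector of opening $\theta<2\pi$, let
$\omega_0\tau=\epsilon$ elsewhere, and let $\epsilon\to0$ at fixed $r$. The
values of $t$ for which $[t-r,t]$ meets the sector contribute
$r(1-e^{-i\theta})$ to the inner integral. The others contribute
$\lim t_0(1-e^{-i\epsilon r})=ir(2\pi-\theta)$. The inner integral is bounded
in modulus by $2\pi r$, so the limit can be taken under the outer integral.
Also $N\to1$, because $\lambda\to0$. Therefore
\[
Z\to1-\cos\theta+i(2\pi-\theta+\sin\theta).
\]
As $\theta$ varies, this traces the whole arch of the cycloid between
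$D'=\kappa C_0$ and $D'=0$. As a check, the same calculation for four sectors
with $\theta\to\pi/2$ gives $Z=4+4i$, that is $D=D'=2\kappa C_0/\pi$. This
agrees with the finite friction, and with the reduction of the Hall
conductivity by the factor $(\pi-2)/\pi$, found for superclean $d$-wave
vortices \cite{KVd,Kopnin98}.

The two limits of \cite{Volovik} are the cusps $n=1$ and $n=0$, and they are
insensitive to the structure of the core. Let $\omega_0$ and $\tau$ be
constant and $H=-\omega_0\hat L+V$, where $V$ is any bounded Hermitian
operator. The resolvent $G=(E-H+i/2\tau)^{-1}$ has $\|G\|\le2\tau$, and
$[U,K]=K[U,H]G$. The identity $G=G_0+G_0VG$ gives
$\|K\|_2\le(1+2\tau\|V\|)\|K_0\|_2$, where the subscript refers to $V=0$.
Since $\|K_0\|_2^2=2\pi N/\omega_0\tau$ and $N\le\coth(\pi/2\omega_0\tau)$,
\begin{equation}
\Re Z\le\frac{4\pi\tau}{\omega_0}\,(\omega_0+2\|V\|)^2(1+2\tau\|V\|)^2
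\coth\frac{\pi}{2\omega_0\tau}.
\tag{16}
\end{equation}
For small $\tau$ this stays below $2$ while $V$ is switched off. The index is
then the same as at $V=0$, where (14) gives $n=1$. By (3) and (16),
$D'=\kappa C_0[1+O(\tau^{3/2})]$ uniformly in $E$. For a vortex line,
integration of $2\pi\rho_F(p_z)$ over $dp_z/2\pi$ gives the three-dimensional
value $\kappa p_F^3/3\pi^2$.

In the opposite limit $\tau\to\infty$ one has $\|K\|_2=O(1/\tau)$ and $n=0$,
unless $E$ is an eigenvalue of $H$. At $T=0$, $D'$ therefore passes through
$\kappa C_0/2$ as $\tau$ increases. At that point $D\ge\kappa C_0/\pi$ for
every core. The sector example shows that the constant $1/\pi$ is the best
one valid for all cores. The axisymmetric formula (2) gives $1/2$.

\medskip
{\it Skyrmions and magnetic vortices}. Take collisionless electrons at $T=0$
with $H=p^2/2m-J\,\hat{\bf m}({\bf r})\cdot\boldsymbol\sigma$. Let the
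magnetization $\hat{\bf m}$ equal $\hat{\bf z}$ outside a disc of radius $R$
and cover the area $s=4\pi Q$ of the unit sphere. The bath is now the electron
gas itself, and (1) is the whole electronic force. As in \cite{Volovik} we
write $-D'=sL_{\rm dyn}$. The nominal angular momentum density is
$L_{\rm nom}=(\rho_\uparrow-\rho_\downarrow)/2$. For any size, shape and
exchange coupling, (12) gives
\begin{equation}
\big|sL_{\rm dyn}+2\pi(n_\uparrow\rho_\uparrow+n_\downarrow\rho_\downarrow)\big|
\le B\,D .
\tag{17}
\end{equation}
In a fully polarized metal of density $\rho$ there is one Fermi circle, and
\begin{equation}
D\ge\rho\;c\big(2\pi Q\,L_{\rm dyn}/L_{\rm nom}\big).
\tag{18}
\end{equation}

For a large smooth skyrmion, the known adiabatic theory
\cite{StoneSk,Schulz} gives $L_{\rm dyn}=L_{\rm nom}$. This is the quantized
value with $-n_\uparrow=n_\downarrow=Q$. But $Q$ does not fix the indices. The
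perturbation $V=-J(\hat{\bf m}-\hat{\bf z})\cdot\boldsymbol\sigma$ has norm at
most $2J$ and vanishes outside the disc. The free Green function has only a
logarithmic singularity, so its restriction to the disc has norm
$O(R^2|\ln R|)$. For small $R$ the Born series thus converges, to a $T$ matrix
of norm at most $4J$. A plane wave restricted to the disc has squared norm
$\pi R^2$, so $\|K\|_2=O(R^2)$. The indices then vanish, and
$L_{\rm dyn}=O(R^4)$ by (7), at fixed $Q$ and without any collisions.

The suggestion of \cite{Volovik} therefore needs adiabaticity as an additional
condition. The failure of the adiabatic picture for small skyrmions is
familiar from the topological Hall effect \cite{Denisov}. Equation (18)
constrains everything between the two limits. On any continuous path from
$L_{\rm dyn}=0$ to $L_{\rm dyn}=L_{\rm nom}$, the argument of $c$ crosses
$|Q|$ odd multiples of $\pi$, and at each crossing $D\ge2\rho$.

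An easy-plane magnetic vortex has $s=\pm2\pi$. In a fully polarized metal its
far field acts as half an Aharonov--Bohm flux quantum, so $\|K\|_2$ is
infinite. For an axisymmetric vortex we use instead formula (11), which holds
for Aharonov--Bohm scattering \cite{Cleary,Sonin}, with $\delta_l\to\mp\pi/4$
as $l\to\pm\infty$. Then $\sum\theta_l=\pi$ modulo $2\pi$. If $D$ is finite,
adding and subtracting $i\sum\theta_l$ in (11) gives (9) with a half-odd $n$.
The cycloid is shifted by half a period:
\begin{equation}
D\ge\rho\;c\big(\pi+sL_{\rm dyn}/\rho\big).
\tag{19}
\end{equation}
The cusps nearest to zero are the nominal values $sL_{\rm dyn}=\pm\pi\rho$.
Unlike the skyrmion, the magnetic vortex cannot lose its nondissipative force
unless $D\ge2\rho$.

\medskip
{\it Range of validity}. Impurities enter the vortex problem only through
$\tau$, so pinning and general collision integrals are not covered. The small
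difference $\rho-C_0$ is beyond the accuracy of the core model. The
ferromagnet has been treated only without collisions. Finally, $c$ is concave
between its cusps, so a general average over $E$ or $p_z$ preserves the linear
bounds (4) and (12) but need not preserve (3).

\end{document}
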